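# A short proof of the central limit theorems for two-stage estimates of Bayes factors and posterior expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Bayesian model in which the prior is indexed by a hyperparameter $h$ and Markov chains are run at only finitely many values of $h$. Buta and Doss (2011) established the asymptotic normality of three estimates formed from such chains: one of the Bayes factor, a version of it that uses control variates, and one of a posterior expectation. Each depends on a preliminary estimate of a vector of normalizing constants. We give a short proof of all three theorems under the original hypotheses. Estimating the constants multiplies every importance weight by a harmonic mean, which a single algebraic identity linearizes uniformly over the parameter space. The control variate theorem then follows from the normal equations. The argument also shows that a vector of integrals in the variance formula for that theorem is just a vector of regression coefficients.

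## 1. Introduction

Suppose that data $y$ have likelihood $p_\theta(y)$, and that the prior on $\theta$ is to be taken from a family $\{\nu_h, h\in\mathcal H\}$. The priors may be improper, but we require $0<m_h<\infty$, where $m_h=\int p_\theta(y)\nu_h(\theta)\,d\theta$. Let $\nu_{h,y}=p_\theta(y)\nu_h/m_h$ be the posterior density. Two quantities are of interest as $h$ varies:

(A) the Bayes factor $B(h,h_1)=m_h/m_{h_1}$ against a baseline value $h_1$, which is used to choose $h$;

(B) the posterior expectation $I^{[f]}(h)=\int f\,\nu_{h,y}\,d\theta$ of a function $f$, which shows how much the choice matters.

Buta and Doss (2011) estimate both by importance sampling from Markov chains run at skeleton points $h_1,\dots,h_k$. The weights involve the unknown ratios $d_s=m_{h_s}/m_{h_1}$, which are estimated from a separate run. Their main result, given as their Theorems 1–3, is that the resulting estimates are asymptotically normal, with an explicit term in the variance for the cost of estimating $d$.

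The original proofs expand each estimate to second order in $d$ and bound a random Hessian at an intermediate point. The estimate with control variates takes the most work. Its error is split into four terms, the mean value theorem is applied to the entries of the normal equations and again to the averages of the control variates, and the limit theorem of Doss (2010) for known $d$ is invoked.

Here we replace these steps by two observations. First, using an estimate $\hat d$ in place of $d$ multiplies each importance weight by a harmonic mean of the numbers $\hat d_s/d_s$. The corresponding arithmetic mean is linear in $\hat d$, and the difference between the two is a sum of squares. Second, after a change of basis, $\hat d$ enters the control variate regression only as a weight. The residual is orthogonal to the first-order change in that weight. We need no derivatives, and we use no result from either of the two papers just mentioned.

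Section 2 defines the estimates and states the theorems. Section 3 gives some consequences of the method, and the proofs are in the Appendix.

Importance sampling from several densities with unknown normalizing constants goes back to Vardi (1985), Gill, Vardi and Wellner (1988), Geyer (1994) and Meng and Wong (1996). For the two-stage scheme, Tan, Doss and Hobert (2015) obtain standard errors by regeneration. Roy, Tan and Flegal (2018) extend the two theorems that do not involve control variates to polynomially ergodic chains and general mixture weights. Papaspiliopoulos, Stumpf-Fétizon and Weare (2026) study a different estimate of $h\mapsto m_h$, whose denominator is free of $\hat d$. We know of no earlier proof of the control variate theorem by a method other than the original one.

Several of our ingredients are familiar. The weights in the harmonic mean are the class probabilities of Geyer's (1994) reverse logistic regression. Micaletto (2026) exploits their boundedness, together with an orthogonality property, in a study of bridge sampling. Regression on the components of a mixture, and its exactness for linear combinations of those components, appear in Owen and Zhou (2000) and Tan (2004). Our decomposition of the error is the one used for regression estimates under double sampling [Cochran (1977), Chapter 12]. Our contribution is to combine these ideas into a short proof.

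## 2. Two-stage estimation of Bayes factors and posterior expectations

Fix $h$ and write $B=B(h,h_1)$. The simulation proceeds as follows.

*Stage 1.* A sample of total size $N$ yields an estimate $\hat d$ of $d=(d_1,\dots,d_k)'$, with positive entries and $\hat d_1=d_1=1$.

*Stage 2.* For $l=1,\dots,k$, a Markov chain $\theta^{(l)}_1,\dots,\theta^{(l)}_{n_l}$ is run with invariant density $\nu_{h_l,y}$.

Let $n=\sum_l n_l$. Like Buta and Doss, we treat the proportions $a_l=n_l/n>0$ as fixed. The end of the Appendix shows that it is enough for them to converge to positive limits. Define the following functions of $\theta$:
$$
D=\sum_{s=1}^k \frac{a_s\nu_{h_s}}{d_s},\qquad
\hat D=\sum_{s=1}^k \frac{a_s\nu_{h_s}}{\hat d_s},\qquad
r=\frac{D}{\hat D},\qquad
Y=\frac{\nu_h}{D},\qquad
X_s=\frac{\nu_{h_s}}{D}.
$$
As in the original paper, $\nu_h$ is assumed to vanish wherever $D$ does, and we work on the set $\{D>0\}$. Replacing $d$ by $\hat d$ turns $Y$ into $rY$ and $X=(X_1,\dots,X_k)'$ into $rX$.

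Let $\bar\nu=\sum_s a_s\nu_{h_s,y}$, and for a function $g$ write
$$
\pi(g)=\int g\,\bar\nu\,d\theta,\qquad
P_n(g)=\frac1n\sum_{l=1}^k\sum_{i=1}^{n_l}g(\theta_i^{(l)}).
$$
Since $\bar\nu=p_\theta(y)D/m_{h_1}$, the definitions give
$$
Y\bar\nu=B\,\nu_{h,y},\qquad X_s\bar\nu=d_s\,\nu_{h_s,y},\qquad \sum_{s=1}^k \frac{a_sX_s}{d_s}=1. \tag{2.1}
$$
In particular, $\pi(Y)=B$, $\pi(X)=d$, and $X$ is bounded.

We use the following conditions.

**(A1)** The stage 2 chains are independent and geometrically ergodic (hence Harris ergodic), with arbitrary initial distributions.

**(A2)** $\pi(Y^{2+\varepsilon})<\infty$ for some $\varepsilon>0$.

**(A3)** The estimate $\hat d$ is independent of stage 2 and $\sqrt N(\hat d-d)\xrightarrow{d}\mathcal N(0,\Sigma)$. Also, $n,N\to\infty$ with $n/N\to q\in[0,\infty)$.

These are the hypotheses of Buta and Doss. They take $\hat d$ to be Geyer's estimate and assume conditions that give the limit in (A3), whereas we allow any estimate having such a limit. Because we keep the coordinate $d_1=1$, the first row and column of our $\Sigma$ are zero. The first coordinates of the vectors $c(h)$, $w(h)$ and $v(h)$ below are therefore immaterial.

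All the stage 2 variances are values of one quadratic form,
$$
V(g)=\sum_{l=1}^k a_l\Big[\operatorname{Var}\big(g(\theta_1^{(l)})\big)+2\sum_{i=1}^\infty\operatorname{Cov}\big(g(\theta_1^{(l)}),g(\theta_{1+i}^{(l)})\big)\Big],
$$
where the moments are computed under stationarity. We rely on two classical facts about a fixed function $g$. Under (A1),
$$
P_n(g)\xrightarrow{\text{a.s.}}\pi(g)\qquad\text{if }\pi(|g|)<\infty, \tag{2.2}
$$
$$
\sqrt n\,\big(P_n(g)-\pi(g)\big)\xrightarrow{d}\mathcal N(0,V(g))\qquad\text{if }\pi(|g|^{2+\varepsilon})<\infty\text{ for some }\varepsilon>0. \tag{2.3}
$$
For one chain these are the ergodic theorem [Meyn and Tweedie (1993), Theorem 17.1.7] and the Markov chain central limit theorem [Chan and Geyer (1994); see also Jones (2004)]. Summing over the $k$ independent chains gives the forms above. A normal law with variance zero is understood to be a point mass.

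### 2.1. Estimation of a Bayes factor

The basic estimate is
$$
\hat B(h,h_1,\hat d)=P_n(\nu_h/\hat D)=P_n(rY).
$$
To describe its limit, put $\tau^2(h)=V(Y)$ and
$$
c_j(h)=\frac{B}{d_j^2}\int a_jX_j\,\nu_{h,y}\,d\theta,\qquad j=2,\dots,k.
$$

**Theorem 1** [Buta and Doss (2011)]. *Under* (A1)–(A3),
$$
\sqrt n\,\big(\hat B(h,h_1,\hat d)-B\big)\xrightarrow{d}\mathcal N\big(0,\;q\,c(h)'\Sigma c(h)+\tau^2(h)\big).
$$

Here, and in the next two theorems, the first term of the variance comes from stage 1 and the second from stage 2.

### 2.2. Estimation of a Bayes factor with control variates

For $j=2,\dots,k$, the function $Z^{(j)}=X_j/d_j-X_1$ has mean zero under $\pi$. Its computable version is $\hat Z^{(j)}=rX_j/\hat d_j-rX_1$. Regress $rY$ on a constant and $\hat Z^{(2)},\dots,\hat Z^{(k)}$ by ordinary least squares over the stage 2 sample, taking any solution if there are several. With $\hat\beta_2,\dots,\hat\beta_k$ denoting the slopes, the estimate is
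$$
\hat B_{\rm cv}=P_n\Big(rY-\sum_{j=2}^k\hat\beta_j\hat Z^{(j)}\Big),
$$
which is the fitted intercept. Buta and Doss denote it by $\hat I^{\hat d}_{\hat\beta(\hat d)}$.

Let $Z=(1,Z^{(2)},\dots,Z^{(k)})'$ and $\mathbf R=\pi(ZZ')$. When $\mathbf R$ is nonsingular, let $\beta_2,\dots,\beta_k$ be the last $k-1$ entries of $\mathbf R^{-1}\pi(ZY)$. These are the population slopes. By (2.2) they are also the almost sure limits of the sample slopes for known $d$, which is how the original paper defines them. Put
$$
U=Y-\sum_{j=2}^k\beta_jZ^{(j)},\qquad \sigma^2(h)=V(U),
$$
and, for $t=2,\dots,k$,
$$
w_t(h)=c_t(h)+\frac{\beta_t}{d_t}+\sum_{j=2}^k\beta_j\int\frac{a_tX_t}{d_t^2}\,(\nu_{h_1,y}-\nu_{h_j,y})\,d\theta. \tag{2.4}
$$

**Theorem 2** [Buta and Doss (2011)]. *Under* (A1)–(A3), *if $\mathbf R$ is nonsingular, then*
$$
\sqrt n\,(\hat B_{\rm cv}-B)\xrightarrow{d}\mathcal N\big(0,\;q\,w(h)'\Sigma w(h)+\sigma^2(h)\big).
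$$

Our proof shows in addition that (2.4) reduces to
$$
w_t(h)=\frac{a_tB+\beta_t}{d_t}. \tag{2.5}
$$

### 2.3. Estimation of a posterior expectation

Write $I=I^{[f]}(h)$. It is estimated by the ratio
$$
\hat I^{[f]}(h,\hat d)=\frac{P_n(rfY)}{P_n(rY)}.
$$
Let $\Gamma(h)$ be the asymptotic covariance matrix of $(P_n(fY),P_n(Y))$, so that $u'\Gamma(h)u=V(u_1fY+u_2Y)$ for $u\in\mathbb R^2$. Let $\rho(h)$ be the value of this form at $u=(1/B,-I/B)'$, which is the gradient of the ratio function at $(IB,B)$. Finally, put
$$
v_j(h)=\frac1{d_j^2}\int(f-I)\,a_jX_j\,\nu_{h,y}\,d\theta,\qquad j=2,\dots,k.
$$

**Theorem 3** [Buta and Doss (2011)]. *Under* (A1)–(A3), *if $\pi(|fY|^{2+\varepsilon})<\infty$ for some $\varepsilon>0$, then*
$$
\sqrt n\,\big(\hat I^{[f]}(h,\hat d)-I\big)\xrightarrow{d}\mathcal N\big(0,\;q\,v(h)'\Sigma v(h)+\rho(h)\big).
$$

## 3. Discussion

Formula (2.5) simplifies the calculation of standard errors. The proof of Theorem 2 shows that $(a_t\hat B_{\rm cv}+\hat\beta_t)/\hat d_t$ is consistent for $w_t(h)$. This number is available from the regression output, so none of the integrals in (2.4) has to be estimated.

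The harmonic mean representation also gives a bound that holds at every sample size and for all $h$ at once:
$$
\Big(\min_s\frac{\hat d_s}{d_s}\Big)\hat B(h,h_1,d)\;\le\;\hat B(h,h_1,\hat d)\;\le\;\Big(\max_s\frac{\hat d_s}{d_s}\Big)\hat B(h,h_1,d).
$$
Thus the relative error caused by stage 1 never exceeds the largest relative error in $\hat d$, however far $h$ lies from the skeleton.

Finally, the expansion (A.3) below does not use the independence of the two stages. It holds whenever $\hat d-d=O_p(n^{-1/2})$, even if $\hat d$ is computed from the stage 2 sample. Independence serves only to determine the joint limit of its two random terms.

## Appendix

For a $\pi$-integrable function $g$, let $C(g)$ be the vector with entries
$$
C_s(g)=a_s\,\pi(gX_s)/d_s^2,\qquad s=1,\dots,k.
$$

**Lemma.** *Assume* (A1) *and* (A3). *Then $\sup_\theta|r-1|\xrightarrow{p}0$. Moreover, if $\pi(|g|^{2+\varepsilon})<\infty$ for some $\varepsilon>0$, and $z\in\mathbb R^k$ is fixed, then*
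$$
\sqrt n\,\big\{P_n(rg)-\pi(g)+z'(\hat d-d)\big\}\xrightarrow{d}\mathcal N\big(0,\;q\,(C(g)+z)'\Sigma\,(C(g)+z)+V(g)\big). \tag{A.1}
$$

**Proof.** Put $x_s=\hat d_s/d_s$ and $\delta=\max_s|x_s-1|$, so that $\delta=O_p(n^{-1/2})$ by (A3). The functions $\lambda_s=a_sX_s/d_s$ are nonnegative and sum to one, and
$$
1/r=\hat D/D=\sum_s\lambda_s/x_s .
$$
Thus $r$ is a weighted harmonic mean of $x_1,\dots,x_k$. It lies between the smallest and the largest of them, so $|r-1|\le\delta$ for every $\theta$. Also,
$$
\sum_s\lambda_sx_s-r=\sum_s\lambda_s\frac{(x_s-r)^2}{x_s}, \tag{A.2}
$$
because the right side expands to $\sum_s\lambda_sx_s-2r+r^2/r$. That side lies between $0$ and $4\delta^2/\min_sx_s$. Hence
$$
r=1+\sum_s(x_s-1)\lambda_s+O_p(n^{-1})\qquad\text{uniformly in }\theta.
$$
Multiply by $g$ and apply $P_n$. By (2.2), $P_n(|g|)=O_p(1)$ and $P_n(\lambda_sg)\to d_sC_s(g)$ almost surely, so
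$$
P_n(rg)=P_n(g)+C(g)'(\hat d-d)+o_p(n^{-1/2}). \tag{A.3}
$$
Since $P_n(g)$ and $\hat d$ are independent, (A.1) follows from (2.3) and condition (A3). ∎

**Proof of Theorem 1.** Take $g=Y$ and $z=0$ in the Lemma. By (2.1), $\pi(Y)=B$ and $C_j(Y)=c_j(h)$. ∎

**Proof of Theorem 2.** We first change the basis of the regression from $Z$ to $X$. Given numbers $\alpha,\gamma_2,\dots,\gamma_k$, set $\gamma_1=-\sum_{j\ge2}\gamma_j$. By the last identity in (2.1),
$$
\alpha+\sum_{j=2}^k\gamma_jZ^{(j)}=u'X,\qquad\text{where } u_s=\frac{a_s\alpha+\gamma_s}{d_s}\ \text{ and so }\ \alpha=u'd. \tag{A.4}
$$
This change of coefficients is invertible, since $u$ determines $\alpha$ and then each $\gamma_j$. In particular, $\pi(XX')$ is nonsingular because $\mathbf R$ is. Since $\sum_sa_srX_s/\hat d_s=1$, (A.4) also holds with $(\hat Z^{(j)},rX,\hat d)$ in place of $(Z^{(j)},X,d)$.

In the new basis the population regression is
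$$
Y=b'X+e,\qquad b=\pi(XX')^{-1}\pi(XY),\qquad \pi(eX)=0.
$$
The last equation gives $C(e)=0$. It also gives $\pi(e)=0$, because $1$ is a linear combination of the $X_s$. Hence the intercept $b'd$ equals $B$, and $U=B+e$.

Likewise, the sample intercept is $\hat B_{\rm cv}=\hat b'\hat d$, where $\hat b$ solves
$$
P_n(r^2XX')\,\hat b=P_n(r^2XY).
$$
Since $\sup_\theta|r-1|\xrightarrow{p}0$, (2.2) shows that $\hat b\xrightarrow{p}b$.

The sample regression contains a constant, so its residuals $r(Y-\hat b'X)$ average to zero. That is, $P_n(re)=(\hat b-b)'P_n(rX)$, and we obtain the exact identity
$$
\hat B_{\rm cv}-B=\big\{P_n(re)+b'(\hat d-d)\big\}+(\hat b-b)'\big\{\hat d-P_n(rX)\big\}. \tag{A.5}
$$
Both $\hat d$ and $P_n(rX)$ equal $d+O_p(n^{-1/2})$, the latter by the Lemma applied to each $X_s$. The last term of (A.5) is therefore $o_p(n^{-1/2})$. By (A2) and the boundedness of $X$, the Lemma applies with $g=e$ and $z=b$, and yields
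$$
\sqrt n\,(\hat B_{\rm cv}-B)\xrightarrow{d}\mathcal N\big(0,\;q\,b'\Sigma b+V(e)\big).
$$

It remains to match the constants. From $U=B+e$ we have $V(e)=\sigma^2(h)$ and $C_t(U)=BC_t(1)=a_tB/d_t$. By (2.1), $\nu_{h_j,y}-\nu_{h_1,y}=Z^{(j)}\bar\nu$, so (2.4) becomes
$$
w_t(h)=C_t(U)+\frac{\beta_t}{d_t}=\frac{a_tB+\beta_t}{d_t}=b_t,
$$
where the last step is (A.4). This proves the theorem and (2.5). ∎

**Proof of Theorem 3.** Let $g=(f-I)Y/B$. By (2.1), $\pi(g)=0$ and $C_j(g)=v_j(h)$, and by definition $V(g)=\rho(h)$. Now
$$
\hat I^{[f]}(h,\hat d)-I=\frac{B}{P_n(rY)}\,P_n(rg).
$$
The first factor tends to $1$ in probability by Theorem 1. The Lemma, with $z=0$, gives the limit of $\sqrt n\,P_n(rg)$. ∎

**Proportions that vary with $n$.** The proofs above are complete for the theorems as stated. We add that the theorems remain true if the estimates are formed with proportions $n_l/n$ that converge, at any rate, to limits $a_l>0$.

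Mark with a tilde the population quantities formed with $n_l/n$ in place of $a_l$. All the algebraic identities above hold for these quantities at each $n$. Also $\sup_\theta|D/\tilde D-1|\to0$, and hence $\tilde b\to b$ in the setting of Theorem 2. It follows that each function $\tilde g$ to which (2.2) or (2.3) must be applied satisfies
$$
|\tilde g-g|\le\eta_nG
$$
for constants $\eta_n\to0$. Here $G=1+Y$, or $G=1+Y+|f|Y$ for Theorem 3. Thus $P_n(\tilde g)\to\pi(g)$ almost surely. Applying the central limit theorem to each chain still gives $\sqrt n(P_n-\tilde\pi)(g)\xrightarrow{d}\mathcal N(0,V(g))$. So it suffices to show that, with $\phi=\tilde g-g$ and for each $l$,
$$
n_l^{-1/2}\sum_{i=1}^{n_l}\Big\{\phi(\theta_i^{(l)})-\int\phi\,\nu_{h_l,y}\,d\theta\Big\}\xrightarrow{p}0. \tag{A.6}
$$

A stationary geometrically ergodic chain has geometrically decreasing strong mixing coefficients $\kappa_i$ [Chan and Geyer (1994); Jones (2004)]. Davydov's (1968) inequality states that
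$$
\big|\operatorname{Cov}\big(\phi(\theta^{(l)}_1),\phi(\theta^{(l)}_{1+i})\big)\big|\le12\,\kappa_i^{\varepsilon/(2+\varepsilon)}\,\big\|\phi(\theta_1^{(l)})\big\|_{2+\varepsilon}^2 .
$$
Under stationarity, the left side of (A.6) therefore has mean zero and variance $O(\eta_n^2)$. Under any other initial distribution, its first $m$ terms contribute $o(1)$ almost surely for fixed $m$. The total variation distance between the law of the remaining path and the stationary law tends to zero as $m\to\infty$. Letting $n\to\infty$ and then $m\to\infty$ proves (A.6). ∎
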